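# Exact Incentives and Multiplicative Error in the Reduction from Mechanism Design to Algorithm Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Daskalakis and Weinberg reduce Bayesian mechanism design for any concave objective to algorithm design. Their mechanism is only ε-Bayesian incentive compatible (ε-BIC), and it loses an additive ε. We give a reduction that is exactly BIC for all of their objectives and runs in worst-case polynomial time. For revenue, and for every nonnegative concave allocation objective with or without money, it guarantees (1−ε)α·OPT with no normalization. Exact BIC also holds, with additive loss, when the prior is available only through polynomially many samples. We show that the loss ε cannot be removed and that our worst-case query complexity depends on ε optimally, up to logarithmic factors.

## 1. Previous results and what is new

Consider independent bidders with N types in total. The main theorem of Cai, Daskalakis and Weinberg [1, Theorem 4] takes an α-approximation algorithm for "objective plus virtual welfare" (plus virtual revenue, if the objective depends on prices). In time polynomial in N, 1/ε and the bit complexity, it produces an ε-BIC mechanism of value at least α·OPT−ε, for values normalized to [0,1].

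To my knowledge, the best later results are these.

- Daskalakis and Weinberg [2] extend the reduction to bicriterion algorithms and obtain a 2-approximation for makespan. Both errors remain.
- Dughmi, Hartline, Kleinberg and Niazadeh [3] obtain exact BIC for **welfare**, with additive loss, using Bernoulli factories.
- Cai, Oikonomou, Velegkas and Zhao [4] ask whether the two errors are inevitable. They obtain exact BIC for **revenue** and keep the additive loss. With sample access they need a downward-closed outcome space, and their time bound holds in expectation.
- Gopalan, Nisan and Roughgarden [5] show that computing the optimal revenue is #P-hard. In their public-project instances, the optimal mechanism is nevertheless easy to run.

The transformations in [3,4] replace reports by surrogate types and restore incentives with payments. This need not preserve objectives such as fairness or makespan, and it is unavailable without money.

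| Setting | Best previous result | This paper (always exactly BIC) |
|---|---|---|
| Nonnegative concave allocation objective | ε-BIC, α·OPT−ε [1] | (1−ε)α·OPT, also without money |
| Revenue | BIC, α·OPT−ε [4] | (1−ε)α·OPT |
| Bounded price-dependent concave objective | ε-BIC, additive loss [1] | additive loss |
| Makespan | ε-BIC, 2·OPT+ε [2] | 2·OPT+ε |
| Sample access | BIC for welfare [3] and downward-closed revenue [4] | any outcome space, allocation objective plus revenue, worst-case sample bound |

**Ideas and credit.** We hide the reported profile in a sample and solve a program on that sample. Dughmi and Xu [6] use this device to obtain approximate incentives in persuasion; compare also the replicas of [7]. Two ingredients make it exact here. First, the sample has exactly the right marginals, through random shifts in the style of [8]. Second, sampling error is cancelled by a rare branch in which one bidder's report decides the outcome. Rare correcting branches also appear in virtual implementation [9] and in exact sampling [10].

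**Scope.** As in [1], type sets are finite and types are independent. I do not claim a multiplicative guarantee for cost minimization, nonlinear price-dependent objectives, or sample access. The welfare reduction of [3] allows continuous types and needs only an average-case algorithm, so it is not subsumed.

## 2. Model and theorems

Bidder $i\in[m]$ has a type set $T_i$ of size $n_i$, and $N=\sum_i n_i$. The prior is $D=\prod_iD_i$. When $D$ is given explicitly, $T_i$ is the support of $D_i$.

Type $a\in T_i$ has value $v_{i,a}(x)\ge0$ for each outcome $x$ in a finite set $\mathcal F$. For a lottery $X$ over outcomes, let $v_i(X)\in\mathbb R^{T_i}$ list the expected values of all types of bidder $i$. Let $v(X)\in\mathbb R^N$ concatenate these vectors.

Utilities are quasilinear. Prices lie in a given compact interval $I\ni0$. The case $I=\{0\}$ is mechanism design without money.

A mechanism $M$ has an outcome lottery $X^M(t)$ on each profile $t$. Write $z_{i,a}=\mathbb E_{t_{-i}}v_i(X^M(a,t_{-i}))$, and let $P_{i,a}$ be bidder $i$'s expected price on report $a$. Call $M$ **valid** if it is exactly BIC and interim individually rational:

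$$z_{i,a}(a)-P_{i,a}\ \ge\ z_{i,a'}(a)-P_{i,a'},\qquad z_{i,a}(a)-P_{i,a}\ge0\qquad\text{for all }i,a,a'. \tag{1}$$

**Observation.** The solutions of (1) form a convex cone. A solution remains a solution if each $z_{i,a}$ is replaced by $z_{i,a}+\zeta_i$, where the vector $\zeta_i\ge0$ does not depend on the report $a$.

Unrestricted prices are covered by $I=[-NV,V]$, where $V$ bounds the values. Indeed, for fixed $z$, (1) is a system of difference constraints in $P$. Its largest solution consists of shortest-path distances, which lie in this interval.

The objective $\mathcal O(t,X)$ is concave in $X$. This includes the expectation of any function of the profile and the outcome. For a given $\lambda\ge0$, the designer maximizes

$$W(M)=\mathrm{Obj}(M)+\lambda\,\mathrm{Rev}(M),\qquad \mathrm{Obj}(M)=\mathbb E_t\,\mathcal O(t,X^M(t)),$$

where Rev is expected revenue. OPT is the optimum over valid mechanisms.

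Let $\rho>0$ and $0<\alpha\le1$. A **$(\rho,\alpha)$-oracle** receives a profile $t$, a rational $c\ge0$ and $w\in\mathbb Q^N$. It returns a lottery $X$, together with $\mathcal O(t,X)$ and $v(X)$, such that

$$c\,\mathcal O(t,X)+w\cdot v(X)\ \ge\ \rho c\,\mathcal O(t,Y)+\alpha\, w\cdot v(Y)\qquad\text{for every lottery }Y. \tag{2}$$

For $\rho=\alpha$, this is an α-approximation to the problem SADP of [1] with two functions, obtained by splitting $w$ by sign. General $\rho$ accommodates bicriterion algorithms as in [2]. Define the benchmark

$$B(M)=\rho\,\mathrm{Obj}(M)+\alpha\lambda\,\mathrm{Rev}(M).$$

We are also given one arbitrary outcome $x_0$ at which $\mathcal O$ and $v$ can be evaluated. As in [1], a parameter $b$ bounds the bit length of the input numbers and of all oracle answers, including these evaluations. An oracle call counts as one step, as does drawing a uniform integer from a given range. As in [3,4], incentives are in expectation over the mechanism's private coins and samples.

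**Theorem 1.** Given $D$, a $(\rho,\alpha)$-oracle and $\varepsilon\in(0,1)$, there is a valid mechanism $M$ that runs on every profile in worst-case time $\mathrm{poly}(N,b,1/\varepsilon)$. For every valid $M^*$:

**(a)** If $\mathcal O\ge0$ and $\lambda\,\mathrm{Rev}(M^*)\ge0$, then $W(M)\ge(1-\varepsilon)B(M^*)$. In particular, for $\rho=\alpha$, the guarantee is $(1-\varepsilon)\alpha\,\mathrm{OPT}$ both for revenue and for every nonnegative concave allocation objective.

**(b)** If $|\mathcal O|+\lambda m\max_{p\in I}|p|\le H$, then $W(M)\ge B(M^*)-\varepsilon(1+\rho)H$.

**(c)** Suppose instead that prices lie in $[0,1]$, $\lambda=0$, and $\mathcal O\in[0,H]$ is concave in the joint lottery over outcomes and prices. Let the oracle satisfy (2) for joint lotteries, with utilities in place of values. Then a valid mechanism with the same time bound has $\mathrm{Obj}(M)\ge\rho(\mathrm{Obj}(M^*)-\varepsilon H)$.

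If all values and objective values returned have a common $b$-bit denominator, then (a) and (b) use $\varepsilon^{-2}\,\mathrm{poly}(N,b,\log(1/\varepsilon))$ oracle calls.

The oracle in (c) is the general SADP of [1], including its virtual revenue term.

**Theorem 2.** Suppose the type sets are known, but $D$ is available only through independent samples. There is a mechanism with worst-case time $\mathrm{poly}(N,b,1/\varepsilon)$ that always uses $O(N^4\varepsilon^{-2}\log(2N/\varepsilon))$ samples. For every product prior $D$, it is valid and satisfies Theorem 1(b).

**Theorem 3.**

**(a)** Any reduction that always gives a valid $(1-\varepsilon)$-optimal mechanism needs $\Omega(\varepsilon^{-2}/\log(1/\varepsilon))$ oracle calls in the worst case. This holds without money, with an exact oracle, two outcomes, 0/1 values and objectives, and $N=O(\log(1/\varepsilon))$.

**(b)** Unless every #P function is computable in randomized polynomial time, no algorithm runs a valid $(1-\varepsilon)$-revenue-optimal mechanism in time $\mathrm{poly}(N,b,\log(1/\varepsilon))$. This holds with four outcomes and two types per bidder.

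This answers the remaining half of the question in [4]. The revenue loss can be made multiplicative, but under the stated assumption it cannot be removed.

## 3. The mechanism

Assume without loss of generality that $1/\varepsilon$ is an integer. Set

$$\delta=\frac\varepsilon4,\qquad \delta_i=\frac{\delta n_i}{N},\qquad \gamma=\frac{\delta}{N^2},\qquad k=\left\lceil 8\gamma^{-2}\ln\frac{4N^2}{\delta}\right\rceil .$$

Then $\sum_i\delta_i=\delta$, and

$$\gamma k\ge2,\qquad 2e^{-k\gamma^2/8}\le\frac{\delta}{2N^2}. \tag{3}$$

### 3.1 Samples with exact marginals

Let $Q$ be the product of the denominators of all $D_i(a)$. For each $i$, cut $\mathbb Z_Q$ into intervals of lengths $QD_i(a)$, and let $\psi_i$ map each interval to its type $a$. Let $\psi$ apply these maps coordinatewise.

For $U\in\mathbb Z_Q^m$, let $\mu_U$ be the distribution of $\psi(U+r\mathbf 1)$, where $r$ is uniform in $\mathbb Z_Q$. It has three properties.

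- Its $i$-th marginal is exactly $D_i$.
- Its support has size at most $N$, because coordinate $i$ changes at most $n_i$ times as $r$ goes around the cycle. Sorting these breakpoints computes $\mu_U$ in polynomial time.
- For uniform $U$, we have $\mathbb E\mu_U=D$.

A **fresh sample** is the distribution $\mu=\frac1k\sum_{\ell=1}^k\mu_{U^\ell}$, with the $U^\ell$ independent and uniform. A **sample planted at $t$** is defined in the same way, except that $U^1$ is uniform on the box $\psi^{-1}(t)$. Its support contains $t$. In both cases we store $\mu$ only as a sorted list of profiles and weights.

**Lemma 1.** For every function $h$,

$$\mathbb E_{t\sim D}\ \mathbb E_{\mu\text{ planted at }t}\ h(\mu,t)=\mathbb E_{\mu\text{ fresh}}\sum_s\mu(s)h(\mu,s).$$

*Proof.* Fix a distribution $\nu$ and a profile $t$. On the left, the pair $(\nu,t)$ has probability $\Pr[\mu=\nu,\ \psi(U^1)=t]$, computed for a fresh sample.

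Replacing $U^1$ by $U^1+r\mathbf 1$ changes neither its distribution nor $\mu$. Averaging over $r$ shows that this probability equals $\mathbb E[\mathbf 1_{\mu=\nu}\,\mu_{U^1}(t)]$. By symmetry of $U^1,\dots,U^k$, it equals

$$\mathbb E[\mathbf 1_{\mu=\nu}\,\mu(t)]=\Pr[\mu=\nu]\,\nu(t).\qquad∎$$

### 3.2 The program for a sample

A **plan** $\omega$ for $\mu$ consists of:

- a lottery $X_s$ for each $s\in\operatorname{supp}\mu$;
- a correction lottery $G_{i,a}$ and a price $P_{i,a}\in I$ for each $i$ and $a\in T_i$.

Define

$$\hat z_{i,a}=(1-\delta)\sum_{s:\,s_i=a}\frac{\mu(s)}{D_i(a)}\,v_i(X_s)+\delta_i\,v_i(G_{i,a}),$$

$$f(\omega)=(1-\delta)\sum_s\mu(s)\,\mathcal O(s,X_s)+\lambda\sum_{i,a}D_i(a)P_{i,a}.$$

Let $\tilde f(\omega)$ be $f(\omega)$ with its first term multiplied by $\rho$ and its second by $\alpha$.

Let $g(\omega)$ be the vector of slacks in the nontrivial inequalities of (1) at $(\hat z,P)$. It has at most $N^2$ coordinates. A plan is **feasible** if $g(\omega)\ge0$. The plan $\omega_0$ that always chooses $x_0$ and charges nothing is feasible. Under mixing of plans, $g$ is affine and $f$ is concave.

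**Lemma 2.** Given $\mu$, we can compute in polynomial time a feasible plan $\omega(\mu)$ such that $f(\omega(\mu))\ge f(\omega_0)$ and

$$f(\omega(\mu))\ \ge\ \theta^*:=\sup\{\tilde f(\omega'):\omega'\text{ feasible}\}.$$

*Proof.* We use approximate dual separation, as in [11]. We rely on the following result [12, Theorem 6.4.1]: given a separation oracle for a rational polyhedron and a bound on the bit length of each defining inequality, one can find a point of the polyhedron or declare it empty in oracle-polynomial time.

*Dual responses.* For rational $y\ge0$, the Lagrangian separates as

$$f(\omega)+y\cdot g(\omega)=\sum_s\big[c_s\mathcal O(s,X_s)+w_s\cdot v(X_s)\big]+\sum_{i,a}w_{i,a}\cdot v(G_{i,a})+\sum_{i,a}r_{i,a}P_{i,a},$$

with computable coefficients and $c_s\ge0$. Choose each lottery by one oracle call, and choose each price optimally in $I$. Call the result $\omega_y$. By (2) and $\alpha I\subseteq I$, every plan $\omega'$ satisfies

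$$f(\omega_y)+y\cdot g(\omega_y)\ge\tilde f(\omega')+\alpha\,y\cdot g(\omega').$$

Hence

$$f(\omega_y)+y\cdot g(\omega_y)\ge\theta^*. \tag{4}$$

Let $\mathcal Z$ be the set of vectors $(f,g)$ of $\omega_0$ and of all possible $\omega_y$. Their bit lengths are at most some $\Lambda=\mathrm{poly}(N,b,k)$, so $\mathcal Z$ is finite.

We maintain a list of plans, initially containing only $\omega_0$. The *restricted LP* maximizes the average of $f$ over mixtures of listed plans, subject to the average of $g$ being nonnegative.

*Testing a threshold $\theta$.* Run the cited algorithm on

$$Y_\theta=\{y\ge0:\ f+y\cdot g\le\theta\text{ for all }(f,g)\in\mathcal Z\}.$$

A query with a negative coordinate is separated directly. On a query $y\ge0$, compute $\omega_y$ and add it to the list. If its inequality is violated, return that inequality. Otherwise stop, since (4) certifies $\theta\ge\theta^*$. The same conclusion holds if the algorithm finds a point of $Y_\theta$. A violated inequality with $g=0$ proves emptiness at once.

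Suppose emptiness is declared. The same run is a correct run for the polyhedron defined only by $y\ge0$ and the returned inequalities, so that polyhedron is empty too. By LP duality, the restricted LP has value greater than $\theta$.

Thus each test either certifies $\theta\ge\theta^*$ or makes the restricted value exceed $\theta$.

*Search.* A basic solution of any restricted LP uses at most $N^2+1$ plans. Its value therefore has numerator and denominator bounded by $2^L$, for some $L=\mathrm{poly}(N,\Lambda)$. Applying (4) at a dual optimum of the LP on all of $\mathcal Z$ gives $\theta^*\le2^L$.

Bisection on $[-2^L,2^L]$ reaches a restricted value $\hat\theta>\theta^*-2^{-2L}$ after $O(L)$ tests. Now test $\hat\theta$. Either $\hat\theta\ge\theta^*$, or the restricted value increases, necessarily by at least $2^{-2L}$. In both cases the final value is at least $\theta^*$.

Output the optimal mixture. By concavity, its $f$-value is at least the LP value. ∎

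The proof uses $(k+1)N\cdot\mathrm{poly}(N,\Lambda)$ oracle calls. Every $\mu(s)$ is a multiple of $1/(kQ)$. Under the common-denominator hypothesis we may therefore take $\Lambda=\mathrm{poly}(N,b,\log(1/\varepsilon))$. This gives the query bound in Theorem 1.

### 3.3 Definition and validity

On reports $t$, the mechanism $M$ does the following.

1. Draw a **fresh** sample $\mu'$ and compute $\omega(\mu')$. Charge each bidder $i$ that plan's price $P_{i,t_i}$.
2. For each $i$, with probability $\delta_i$, draw the outcome from that plan's lottery $G_{i,t_i}$. These branches are mutually exclusive.
3. With the remaining probability $1-\delta$, draw a sample $\mu$ **planted at $t$**, compute $\omega(\mu)$, and draw the outcome from its lottery $X_t$.

**Lemma 3.** $M$ is valid. For a fresh sample $\mu$,

$$W(M)\ \ge\ \mathbb E f(\omega(\mu))+\delta\inf\mathcal O. \tag{5}$$

*Proof.* By independence of types, a bidder who reports $a$ faces the distribution of $t\sim D$ conditioned on $t_i=a$, whatever her true type is.

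Apply Lemma 1 to $h(\mu,t)=\mathbf 1_{t_i=a}\,v_i(X_t)/D_i(a)$, with $X_t$ taken from $\omega(\mu)$. This shows that step 3 contributes to $z_{i,a}$ exactly the expectation of the first term of $\hat z_{i,a}$.

Bidder $i$'s branch in step 2 contributes the expectation of the second term. Another bidder $j$'s branch depends only on $t_j$ and $\mu'$. These branches therefore contribute a vector $\zeta_i\ge0$ that does not depend on $a$.

So the interim values of $M$ are $\mathbb E\hat z_{i,a}+\zeta_i$, and its interim prices are the expected plan prices. Every computed plan is feasible, so the Observation gives (1).

Inequality (5) follows from concavity of $\mathcal O(t,\cdot)$ and Lemma 1 with $h(\mu,t)=\mathcal O(t,X_t)$. ∎

Validity uses no concentration bound and has no failure probability.

## 4. The approximation guarantee

Fix a valid $M^*$, with lotteries $X^*(s)$ and interim quantities $(z^*,P^*)$. All samples in this section are fresh. We show that a feasible plan can usually copy $M^*$ on every sampled profile.

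**Lemma 4.** There is an event $\mathcal G$, determined by $\mu$, such that $\Pr[\mathcal G\mid U^1]\ge1-\delta/2$ for every value of $U^1$. On $\mathcal G$, there are lotteries $G_{i,a}$ for which the choice $X_s=X^*(s)$ gives

$$\hat z_{i,a}=(1-\delta)z^*_{i,a}+\zeta_i,$$

where $\zeta_i\ge0$ does not depend on $a$.

*Proof.* Let $C_i=\{v_i(X)-v_i(Y):X,Y\text{ lotteries}\}$. This set is compact, convex and symmetric.

Choose a basis of its span from within $C_i$, with maximum absolute determinant. This is an Auerbach basis, also called a barycentric spanner [13]. By Cramer's rule, every point of $C_i$ has coordinates in $[-1,1]$. By convexity and symmetry, every vector in the span whose coordinates have $\ell_1$-norm at most 1 belongs to $C_i$. The basis is used only in the analysis.

Define the sampling error

$$e_{i,a}(\mu)=\sum_{s:\,s_i=a}\frac{\mu(s)}{D_i(a)}\,v_i(X^*(s))-z^*_{i,a}.$$

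It is the average of the $k$ independent vectors $e_{i,a}(\mu_{U^\ell})$. Each has mean zero. Each lies in $C_i$, because exact marginals make the weights sum to 1.

Let $\mathcal G$ be the event that every basis coordinate of every $e_{i,a}(\mu)$ has absolute value at most $\gamma$. Condition on $U^1$. Its term contributes at most $1/k\le\gamma/2$ to a coordinate. By Hoeffding's inequality, the other terms contribute more than $\gamma/2$ in absolute value with probability at most $2e^{-k\gamma^2/8}$. There are at most $N^2$ coordinates, so (3) gives the probability bound.

On $\mathcal G$, the coordinates of $e_{i,a}$ have $\ell_1$-norm at most $n_i\gamma\le\delta/N$. Hence there are lotteries $A^+_{i,a}$ and $A^-_{i,a}$ with

$$(1-\delta)e_{i,a}=\frac\delta N\big(v_i(A^+_{i,a})-v_i(A^-_{i,a})\big).$$

Set

$$G_{i,a}=\frac1{n_i}\Big(A^-_{i,a}+\sum_{a'\ne a}A^+_{i,a'}\Big),\qquad \zeta_i=\frac\delta N\sum_{a'}v_i(A^+_{i,a'})\ge0.$$

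Then $\delta_iv_i(G_{i,a})=\zeta_i-(1-\delta)e_{i,a}$, which cancels the error exactly. ∎

### Proof of Theorem 1(a) and (b)

On $\mathcal G$, complete the plan of Lemma 4 with prices $(1-\delta)P^*_{i,a}\in I$. It is feasible by the Observation. Lemma 2 gives

$$f(\omega(\mu))\ge(1-\delta)\hat B(\mu),\qquad \hat B(\mu):=\rho\sum_s\mu(s)\mathcal O(s,X^*(s))+\alpha\lambda\,\mathrm{Rev}(M^*).$$

The function $\hat B$ is affine in $\mu$ and has mean $B(M^*)$. Outside $\mathcal G$, we use $f(\omega(\mu))\ge f(\omega_0)\ge\inf\mathcal O$.

In case (a), $\hat B\ge0$. Symmetry and the conditional bound in Lemma 4 give

$$\mathbb E[\mathbf 1_{\mathcal G}\hat B(\mu)]=\mathbb E[\mathbf 1_{\mathcal G}\hat B(\mu_{U^1})]\ge(1-\delta)B(M^*).$$

By (5), $W(M)\ge(1-\delta)^2B(M^*)\ge(1-\varepsilon)B(M^*)$. The objective itself never needs to concentrate, so its value may come entirely from exponentially rare profiles.

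In case (b), put $H'=(1+\rho)H$. Since $|\hat B|\le H'$,

$$\mathbb E[(1-\delta)\mathbf 1_{\mathcal G}\hat B]\ge B(M^*)-2\delta H'.$$

The complement of $\mathcal G$ and the last term of (5) each cost at most $\delta H$. The total loss is at most $4\delta H'=\varepsilon H'$. ∎

### Proof of Theorem 1(c)

Treat pairs $(x,p)\in\mathcal F\times[0,1]^m$ as outcomes. Run Section 3 with utilities $v_{i,a}(x)-p_i$ in place of values, with no separate prices, and with default outcome $(x_0,0)$. Put $\kappa=\delta/(3N)$, and use the smaller parameter $\gamma=\kappa^2$ with the corresponding $k$.

In bidder $j$'s branch of step 2, waive all other bidders' prices. This keeps $\zeta_i\ge0$. The plan $\omega_0$ is still feasible, so Lemmas 2 and 3 hold with the same proofs. It remains to construct a comparison plan with prices in $[0,1]$.

Let $p_i^*(t)$ be bidder $i$'s expected price in $M^*$ on profile $t$. Choose a quantile $r=r_{i,a}\in[0,1]$ such that, conditional on $t_i=a$,

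$$\Pr[p_i^*>r]\le\kappa\le\Pr[p_i^*\ge r].$$

Define $M'$ from $M^*$ as follows. Waive $i$'s price whenever $p_i^*(t)>r_{i,t_i}$. Otherwise waive it with probability $\kappa$, using an independent coin.

Some price is waived with probability at most $2m\kappa\le\delta$. Concavity and $0\le\mathcal O\le H$ give $\mathrm{Obj}(M')\ge\mathrm{Obj}(M^*)-\delta H$. Since $P^*_{i,a}\ge\kappa r$, the interim prices of $M'$ satisfy

$$P^*_{i,a}-2\kappa\le P'_{i,a}\le(1-\kappa)P^*_{i,a}\le P^*_{i,a}-\kappa^2r.$$

Let $\hat P_{i,a}$ be $i$'s expected price in $M'$ under $\mu$, conditional on $s_i=a$. Her expected price on each such profile lies in $[0,r]$. Add to $\mathcal G$ the $N$ conditions $|\hat P_{i,a}-P'_{i,a}|\le\kappa^2r$. The same Hoeffding bound gives $\Pr[\mathcal G\mid U^1]\ge1-\delta$. On this event,

$$0\le P^*_{i,a}-\hat P_{i,a}\le3\kappa.$$

Use $M'$ on the sampled profiles. Take the allocation lotteries $G_{i,a}$ of Lemma 4, and attach to $G_{i,a}$ the price

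$$(1-\delta)(P^*_{i,a}-\hat P_{i,a})/\delta_i\in[0,1]$$

for bidder $i$. The plan's interim utility vectors are $(1-\delta)(z^*_{i,a}-P^*_{i,a}\mathbf 1)+\zeta_i$, so it is feasible. The argument for (a) now gives

$$\mathrm{Obj}(M)\ge(1-\delta)^2\rho\,\mathrm{Obj}(M')\ge\rho(\mathrm{Obj}(M^*)-3\delta H).\qquad∎$$

### Randomized oracles

Reference [1] also permits oracles that are α-approximate in expectation. For $\alpha=1$, such an oracle is almost surely exact. For $\alpha<1$, the optimum $R$ of a query must be nonnegative. An answer's value is at most $R$ and has mean at least $\alpha R$. It is therefore at least $(1-\delta)\alpha R$ with probability at least $\delta\alpha$.

Repeat each call and keep the best answer, so that all calls succeed with probability at least $1-\delta$. The overhead is polynomial in $1/\alpha$ and the other parameters. Even after a failure, Lemma 2 returns a feasible plan at least as good as $\omega_0$. Applying Lemma 1 with $h$ averaged over the solver's coins shows that validity remains exact. The value bounds change only by a constant factor in ε.

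### Three consequences

**Fairness.** For additive bidders and fractional max-min fairness, [1, §6] builds an $(\alpha,\alpha)$-oracle from an α-approximation for maximum-weight feasible allocation. To bound the length of its answers, re-solve its LP over the returned support and take a vertex. Theorem 1(a) gives a valid $(1-\varepsilon)\alpha$-approximation, with or without money.

**Makespan.** Consider $n$ jobs on unrelated machines, with processing times in $[0,1]$. For arbitrary linear costs, [2, Proposition 1] finds in polynomial time a schedule satisfying

$$\tfrac12\,\text{makespan}+\text{cost}\le\min(\text{makespan}+\text{cost}).$$

After rescaling costs, this is a $(2,1)$-oracle for $\mathcal O=-\mathbb E[\text{makespan}]$. Use the values $n-\text{load}$ and pay every machine an extra $n$. Theorem 1(b), with accuracy $\varepsilon/(3n)$, gives a valid mechanism of expected makespan at most $2\,\mathrm{OPT}+\varepsilon$. Here OPT is the least expected makespan of a BIC mechanism.

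**An FPRAS for optimal revenue.** Take an exact oracle, $\mathcal O=0$ and $\lambda=1$, and let $R=f(\omega(\mu))\ge0$. Then $\mathbb ER=\mathrm{Rev}(M)\le\mathrm{OPT}$, while $R\ge(1-\delta)\mathrm{OPT}$ with probability at least $1-\delta$. Consequently,

$$\mathbb E\,(R-(1-\delta)\mathrm{OPT})_+\le2\delta\,\mathrm{OPT}.$$

For $\delta\le1/8$, Markov's inequality shows that $R\in[1-\delta,\,1+15\delta]\cdot\mathrm{OPT}$ with probability at least $3/4$.

## 5. Unknown priors: proof of Theorem 2

In this section take $\delta=\varepsilon/16$, with $\gamma=\delta/N^2$ and $k$ defined as before. Validity refers to all types in $T_i$, including types of probability zero. Call two product priors $p,q$ **close** if $|p_i(a)-q_i(a)|\le\gamma/4$ for all $i,a$.

**Lemma 5.** Let $M$ be valid under a known product prior $q$, with interim prices $P$. Using $k+1$ samples from any product prior $p$ and at most $m+1$ runs of $M$, we can run a mechanism $M'$ that is valid under $p$.

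Moreover, there is $\kappa\in[0,1]$ such that $M'$ has interim prices $\kappa P$, and each $X^{M'}(t)$ is a mixture giving weight $\kappa$ to $X^M(t)$. If $p$ and $q$ are close, then $\kappa\ge(1-\delta)^2$.

*Proof.* Draw $s^1,\dots,s^k\sim p$. For each bidder $j$ and type $c\in T_j$, define

$$S_\ell(j,c)=\sum_{r\le\ell}\big(q_j(c)-\mathbf 1[s^r_j=c]\big).$$

Let $\tau$ be the first $\ell$ with $\|S_\ell\|_\infty>\gamma k/2$, or $k$ if there is none. Put

$$K=(1-\delta)\tau/k,\qquad Y=(1-\delta)S_\tau/k,\qquad\kappa=\mathbb EK.$$

By (3), $\|Y\|_\infty\le\gamma$ always. Wald's identity gives

$$\mathbb E\,Y(j,c)=\kappa\,(q_j(c)-p_j(c)). \tag{6}$$

If $p,q$ are close, each coordinate has total drift at most $\gamma k/4$. Hoeffding's maximal inequality gives $\Pr[\tau<k]\le2Ne^{-k\gamma^2/8}\le\delta$. Hence $\kappa\ge(1-\delta)^2$.

For $j\ne i$, let $L_{i,a,j,c}$ be the lottery obtained by running $M$ on the following random profile. Bidder $i$ has type $a$ and bidder $j$ has type $c$. Each other bidder $l$ is drawn afresh from $q_l$ if $l<j$, and from $p_l$ if $l>j$.

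On reports $t$, the mechanism $M'$ takes one of these branches.

- With probability $K$, use $X^M(t)$.
- For each $(i,a,j,c)$ with $j\ne i$, there is a branch of probability $|Y(j,c)|$.
  - If $Y(j,c)>0$, use $L_{i,a,j,c}$ when $t_i=a$, and $x_0$ otherwise.
  - If $Y(j,c)<0$, use $x_0$ when $t_i=a$, and $L_{i,a,j,c}$ otherwise.
- With the remaining probability, use $x_0$.

The specified probabilities total at most $1-\delta+N^2\gamma=1$. Separately, charge bidder $i$ an amount $K$ times her price in a run of $M$ on $t_i$ and fresh opponents drawn from $q_{-i}$. This price lies in $I$ and has mean $\kappa P_{i,t_i}$.

Let $z^p$ and $z^q$ be the interim values of $M$ under the two priors. Suppose bidder $i$ reports $a$. The first branch contributes $\kappa z^p_{i,a}$ to her interim value vector. The other branches contribute a nonnegative vector independent of her report, plus

$$\sum_{j\ne i}\sum_c\mathbb EY(j,c)\,\big(v_i(L_{i,a,j,c})-v_i(x_0)\big).$$

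Substitute (6). The $x_0$ terms vanish because $q_j-p_j$ sums to zero. The remaining terms replace $p_j$ by $q_j$ one bidder at a time, so they telescope to $\kappa(z^q_{i,a}-z^p_{i,a})$.

Thus $M'$ has interim values $\kappa z^q_{i,a}+\zeta_i$ with $\zeta_i\ge0$, and interim prices $\kappa P$. It is valid by the Observation. ∎

Assume the hypothesis of Theorem 1(b), and put $H'=(1+\rho)H$. Let $J$ be either $W$ or $B$, with a subscript indicating the prior. We claim that, for close priors,

$$J_p(M')\ge J_q(M)-5\delta H'. \tag{7}$$

Write $J=\rho'\mathrm{Obj}+\alpha'\lambda\mathrm{Rev}$, and let $h(t)=\rho'\mathcal O(t,X^M(t))+\alpha'\lambda\sum_iP_{i,t_i}$. Then $|h|\le H'$ and $\mathbb E_qh=J_q(M)$. Concavity gives

$$J_p(M')\ge\kappa\,\mathbb E_ph-(1-\kappa)H'\ge\mathbb E_ph-4\delta H'.$$

Also $|\mathbb E_ph-\mathbb E_qh|\le H'\sum_i\|p_i-q_i\|_1\le\delta H'$. This proves (7).

Now draw $4k$ samples from $D$ and set

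$$q_i(a)=\frac{1+\#\{\text{samples with }t_i=a\}}{4k+n_i}.$$

This differs from the empirical frequency by at most $N/(4k)\le\gamma/8$. By Hoeffding's inequality and (3), $q$ is close to $D$ with probability at least $1-\delta$.

Build the mechanism of Section 3 for $q$, and transfer it to $D$ by Lemma 5. The result is valid for every realization of $q$, so the overall mechanism is valid. It uses $5k+1$ samples.

Suppose $q$ is close to $D$. For the analysis, transfer $M^*$ from $D$ to $q$ by Lemma 5. By (7), this loses at most $5\delta H'$ in $B$. Theorem 1(b) loses $4\delta H'$, and the transfer back to $D$ loses $5\delta H'$ in $W$.

If $q$ is not close to $D$, the loss is at most $2H'$. Averaging over $q$ and using concavity, the total loss is at most $16\delta H'=\varepsilon H'$. ∎

## 6. Lower bounds: proof of Theorem 3

### (a) Oracle calls

Let $\varepsilon\le1/64$ and $m=\lceil3\log_2(1/\varepsilon)\rceil$. The outcome is $d\in\{0,1\}$, and there is no money.

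Bidder 0 is equally likely to be *pro*, with value $d$, or *con*, with value $1-d$. Bidders $1,\dots,m$ have uniform types in $\{0,1\}$ and are indifferent between outcomes. Validity means exactly

$$\Pr[d=1\mid\text{pro}]\ge\Pr[d=1\mid\text{con}].$$

Let $h:\{0,1\}^m\to\{0,1\}$ be a hidden function with mean $\bar h$. The objective is $(1-d)t_1$ under *pro* and $d\,h(t_1,\dots,t_m)$ under *con*. An exact oracle can answer each call by reading one value of $h$.

A *miss* is the event that the objective is 0 although the other outcome would give 1. For every valid mechanism,

$$\Pr[\text{miss}]\ge\tfrac12\big(\bar h-\Pr[d=1\mid\text{con}]\big)+\tfrac12\big(\tfrac12-\Pr[d=0\mid\text{pro}]\big)\ge\tfrac12\big(\bar h-\tfrac12\big).$$

If $\bar h\le1/2$, the rule $d=1-t_1$ under *pro* and $d=h$ under *con* is valid and never misses. In that case $\mathrm{OPT}\le1/2$, so a $(1-\varepsilon)$-optimal mechanism misses with probability at most $\varepsilon/2$.

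Put $\eta=8\varepsilon$. Under $\Pr_\pm$, let the entries of $h$ be independent bits of mean $1/2\pm\eta$. The preceding bounds give

$$\Pr\nolimits_+[\text{miss}]\ge4\varepsilon,\qquad \Pr\nolimits_-[\text{miss}]\le\varepsilon/2+e^{-2\eta^22^m}\le\varepsilon.$$

Suppose the reduction makes at most $q-1$ calls in total, where $q\le1/(200\eta^2\ln(1/\varepsilon))$. Running it on a random profile and checking for a miss reads at most $q$ entries of $h$. Pad this to exactly $q$ distinct entries.

The log-likelihood ratio of these entries is a sum of $q$ independent terms $\pm\sigma$, where $\sigma=\ln\frac{1+2\eta}{1-2\eta}\le5\eta$. Under $\Pr_+$ its mean is at most $10q\eta^2\le1/2$. By Hoeffding's inequality, it exceeds 1 with probability at most $e^{-1/(200q\eta^2)}\le\varepsilon$. Therefore

$$4\varepsilon\le\Pr\nolimits_+[\text{miss}]\le e\Pr\nolimits_-[\text{miss}]+\varepsilon\le(e+1)\varepsilon,$$

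a contradiction. ∎

### (b) Running a nearly exact revenue optimum

We add one bidder and one decision to the public-project instance of [5].

Given positive integers $a_1,\dots,a_m$, put $C=\sum_ia_i$ and $Z=\sum_i\sigma_ia_i$, where the $\sigma_i$ are independent uniform signs. Let $\pi=\Pr[Z\ge1]$. Since $\Pr[Z=0]=1-2\pi$, computing $\pi$ solves the #P-hard problem #Partition.

Put $\eta=2^{-m-1}$. By binary search, it suffices to decide whether $\pi<\beta$ for a given odd multiple $\beta\in(0,1)$ of $\eta$.

*The instance.* The outcomes are $(d,e)\in\{0,1\}^2$. Bidder $i\ge1$ has value $a_id$ if $\sigma_i=1$, and value 0 otherwise. Bidder 0 has two equally likely types, with nonnegative values

$$v_{\rm lo}=C+\eta e/2,\qquad v_{\rm hi}=v_{\rm lo}+C(d+\eta e-\beta).$$

*An upper bound.* Consider any valid mechanism, and write $x_i^\pm=\mathbb E[d\mid\sigma_i=\pm1]$. By (1), bidder $i$'s low type pays at most 0, and her high type pays at most $a_i(x_i^+-x_i^-)$. Her expected payment is thus at most $\mathbb E[d\sigma_ia_i]$.

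For bidder 0, (1) gives $P_{\rm lo}\le\mathbb E[v_{\rm lo}\mid\text{lo}]$ and

$$P_{\rm hi}\le\mathbb E[v_{\rm hi}\mid\text{hi}]-y\,\mathbb E[d+\eta e-\beta\mid\text{lo}].$$

The latter holds for $y=0$ and $y=C$, and hence for all $y\in[0,C]$. Summing,

$$\mathrm{Rev}\le\tfrac12\mathbb E[v_{\rm hi}+dZ\mid\text{hi}]+\tfrac12\mathbb E\big[C+y\beta+\eta e(\tfrac12-y)+d(Z-y)\mid\text{lo}\big]. \tag{8}$$

*An optimal mechanism.* Under hi, choose $(d,e)=(1,1)$. This maximizes the first integrand because $Z\ge-C$. Under lo there are two cases.

- If $\pi<\beta$, take $y=0$, $e=1$ and $d=\mathbf 1[Z\ge1]$. Then $\mathbb E[d+\eta e-\beta\mid\text{lo}]\le0$.
- If $\pi>\beta$, let $y\in[1,C]$ be the largest integer with $\Pr[Z\ge y]\ge\beta$. Take $e=0$. Set $d=1$ when $Z>y$ and $d=0$ when $Z<y$, and randomize at $Z=y$ so that $\mathbb E[d\mid\text{lo}]=\beta$.

In both cases the rule maximizes the second integrand of (8) pointwise.

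Charge each type of bidder 0 her interim value. Neither type gains by lying, since $\mathbb E[v_{\rm hi}-v_{\rm lo}\mid\text{lo}]\le0$ and $v_{\rm lo}(1,1)\le v_{\rm hi}(1,1)$. Charge the two types of bidder $i\ge1$ the prices 0 and $a_i(x_i^+-x_i^-)$. These satisfy (1) because $d$ is monotone in $Z$. This valid mechanism attains equality in (8), so it is optimal.

*Decoding.* In both cases $|1/2-y|\ge1/2$. By (8), a valid mechanism that chooses the other value of $e$ with probability $r$ under lo loses at least $\eta r/4$. Also, $\mathrm{OPT}\le5C$, since welfare is at most $5C$.

Take $\varepsilon=\eta/(100C)$, so that $\log(1/\varepsilon)$ is polynomial in the input length. Every valid $(1-\varepsilon)$-optimal mechanism then has $r\le1/5$. Running it on lo and random signs, and reading $e$, decides whether $\pi<\beta$ with probability at least $4/5$. Repetition and binary search compute $\pi$. ∎
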